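\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Snc}{\mathbb{S}^{nc}}
\newcommand{\Pnc}{\mathbb{P}^{nc}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\cohproj}{\operatorname{\mathsf{cohproj}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uL}{\underline{\mathcal{L}}}

\numberwithin{equation}{section}

\begin{document}

\title[Characterizing noncommutative projective lines]{An elementary proof of the characterization of noncommutative projective lines}
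\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38, 16G20}

\begin{abstract}
Nyman proved that an abelian category is a noncommutative projective line exactly when it contains a helix. We give a short, self-contained proof of his theorem in its full generality. Local cohomology and the case analysis behind the Euler sequence are both replaced by one lemma of linear algebra, which extends a map of graded modules downward by one degree. The same lemma shows that the coherence hypothesis in the theorem is redundant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We fix a field $k$. It acts centrally on all rings and bimodules, and all equivalences are $k$-linear.

\subsection{Motivation}
To a suitable bimodule $M$ over two division rings, Van den Bergh \cite{vdb} attaches a noncommutative symmetric algebra $\Snc(M)$. Its coherent graded modules, taken modulo the right-bounded ones, form a category $\Pnc(M)$, called a {\it noncommutative projective line}. Nyman \cite[Theorem 4.2]{nyman} characterized these categories by the presence of a {\it helix}, a sequence of objects modelled on the line bundles $\mathcal{O}(i)$ on $\mathbb{P}^{1}$.

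His proof has two laborious parts. The first is the exactness of the Euler sequence of $\Snc(M)$. It rests on a study of zero divisors, with a separate argument from \cite{tsen} when $M$ is one-dimensional on one side. The second is the construction of a helix in $\Pnc(M)$. For this he develops internal Ext functors and local cohomology, proves that $\Snc(M)$ is Gorenstein, and compares $\Ext^{1}$ in $\Pnc(M)$ with $\Ext^{1}$ in a larger category having enough injectives.

Later work uses similar tools. Chan and Nyman \cite{chan} prove that $\Snc(M)$ is coherent when $M \cong M^{**}$. They use a $t$-structure on a derived category, and take the Euler sequence and the Gorenstein property from \cite{nyman}. Ryder \cite{ryder} extends their coherence theorem to more general species. Mori and Nyman \cite{mori} characterize projective spaces of any dimension for $\ZZ$-algebras with $A_{ii}=k$, by means of local duality. Our aim is to show that the original theorem needs none of this.

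\subsection{The main theorem and the idea of the proof}
We prove all five parts of Nyman's theorem (Theorem \ref{theorem.main}). The last two give the following statement, whose terms are defined in Sections \ref{section.ncsym} and \ref{section.statement}.

\begin{theorem}
A $k$-linear abelian category has a helix if and only if it is equivalent to $\Pnc(M)$ for some nonzero 2-periodic bimodule $M$ whose type is not $(1,1)$, $(1,2)$ or $(1,3)$. For every such $M$, the algebra $\Snc(M)$ is coherent.
\end{theorem}

The algebra $\Snc(M)$ is generated by the iterated duals $M_{j}$ of $M$. For each graded module $X$, its relations yield complexes of vector spaces
$$
0 \rightarrow X_{j} \rightarrow X_{j+1} \otimes M_{j+1} \rightarrow X_{j+2} \rightarrow 0.
$$
If this complex is left exact, then a homomorphism into $X$ which is defined in degrees $>j$ extends uniquely to degree $j$ (Lemma \ref{lemma.extend}). This fact computes the morphisms we need in $\Pnc(M)$. Applied to an idempotent, it also shows that a first failure of injectivity splits a bounded summand off $X$. An unbounded indecomposable module has no such summand, which gives the Euler sequence. A tail of a finitely presented module can lose only finitely many, which gives coherence and ampleness. The vanishing of $\Ext^{1}$ is then deduced from ampleness, reversing the order in \cite{nyman}. Beyond linear algebra, we use only the formal properties of coherent modules and quotient categories, the snake lemma, and the exact sequences relating $\Hom$ to Yoneda's $\Ext^{1}$ \cite[Chapter VII]{mitchell}.

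Several ingredients have earlier sources. Lemmas \ref{lemma.extend} and \ref{lemma.split} express, for graded modules, the basic property of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{bgp}, which Dlab and Ringel developed for bimodules \cite{dlab1,dlab2}. A special case of Lemma \ref{lemma.extend} occurs inside the proof of \cite[Theorem 7.1]{nyman}, and maps are extended upward along the same complexes in the proof of \cite[Lemma 5.3]{chan}. The growth estimate in Theorem \ref{theorem.exact} is that of Golod and Shafarevich \cite{gs}. Theorem \ref{theorem.serre} is a version of Polishchuk's theorem \cite{polish}. Finally, in Section \ref{section.sufficiency}, the construction of the homomorphism and the exclusion of the three small types follow \cite[Section 5]{nyman}; for the former, see also \cite[Section 3]{morphisms}.

\subsection{Organization of the paper}
Section \ref{section.prelim} fixes notation and recovers a category from an ample sequence. Section \ref{section.ncsym} contains the extension lemma and its consequences. The main theorem is stated in Section \ref{section.statement}. Its first four parts are proved in Section \ref{section.sufficiency}, and the fifth in Section \ref{section.necessity}. Section \ref{section.applications}, which is not part of the proof, recovers two consequences drawn in \cite{nyman}.

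\section{Preliminaries} \label{section.prelim}

\subsection{$\ZZ$-algebras}
A {\it $\ZZ$-algebra} is a $k$-linear category with object set $\ZZ$. We regard it as a ring $A=\bigoplus A_{ij}$ with $A_{ij}A_{jl} \subset A_{il}$ and local units $e_{i} \in A_{ii}$. Call $A$ {\it standard} if $A_{ij}=0$ for $j<i$, each $A_{ii}$ is a division ring, each $A_{i,i+1}$ is finite-dimensional on both sides, and $A_{ij}A_{j,j+1}=A_{i,j+1}$ for $j \geq i$.

Let $A$ be standard. A {\it module} is a graded right module $X=\bigoplus X_{j}$, and its {\it tails} are the submodules $X_{\geq n}$. It is {\it right-bounded} if some tail is zero. Put $P_{i}=e_{i}A$, so that $\Hom(P_{i},X)=X_{i}$. By a {\it free} module we mean a finite direct sum of modules $P_{i}$. Since $A$ is standard, $X$ is finitely generated if and only if
\begin{equation} \label{eqn.fg}
\begin{gathered}
X_{j}=0 \text{ for } j \ll 0, \qquad \dim_{A_{jj}}X_{j}<\infty \text{ for all } j, \\
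\text{and} \quad X_{j}A_{j,j+1}=X_{j+1} \text{ for } j \gg 0.
\end{gathered}
\end{equation}

\subsection{Graded coherence}
A finitely generated module is {\it coherent} if every map to it from a free module has finitely generated kernel. Coherent modules are closed under finite sums, kernels and cokernels (see \cite[Proposition 1.1]{polish}), and by (\ref{eqn.fg}) their tails are coherent. We say that $A$ is {\it coherent} if every $P_{i}$ is. The simple modules $P_{i}/(P_{i})_{\geq i+1}$ are then coherent too, so this agrees with the definition in \cite{nyman}.

For coherent $A$, let $\cohproj A$ be the quotient of the category of coherent modules by the right-bounded ones, and let $\pi$ be the exact quotient functor. By definition \cite[Chapitre III]{gab}, $\Hom(\pi X,\pi Y)$ is the direct limit of the groups $\Hom(X',Y/Y')$ over coherent submodules with $X/X'$ and $Y'$ right-bounded. Such an $X'$ contains a tail of $X$, and $Y/Y'$ agrees with $Y$ in large degrees. Hence
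\begin{equation} \label{eqn.hom}
\Hom(\pi X,\pi Y)=\varinjlim_{n} \Hom(X_{\geq n},Y).
\end{equation}

\subsection{Ampleness} \label{section.ample}
Let $\uL=(\cL_{i})_{i \in \ZZ}$ be a sequence in a $k$-linear abelian category $\sfC$. We always write $\cE_{i}=\cL_{-i}$, and we let $H$ be the $\ZZ$-algebra with $H_{ij}=\Hom(\cE_{j},\cE_{i})$. The sequence is {\it ample} if
\begin{itemize}
\item for each epimorphism $f$, the map $\Hom(\cE_{i},f)$ is surjective for $i \gg 0$, and
\item for each $n$, every object is a quotient of a finite sum of $\cE_{i}$'s with $i \geq n$.
\end{itemize}
The next result is due, in the Hom-finite case, to Polishchuk \cite[Proposition 2.3 and Theorem 2.4]{polish}, following Artin and Zhang \cite{az}. As we need it over arbitrary division rings, we include a proof.

\begin{theorem} \label{theorem.serre}
Suppose that $\uL$ is ample, that $H$ is standard, and that $\Hom(\cE_{i},\cM)$ is finite-dimensional over $H_{ii}$ for all $i$ and $\cM$. Then $H$ is coherent and $\sfC \equiv \cohproj H$.
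\end{theorem}

\begin{proof}
Let $\Gamma\cM$ be the $H$-module $\bigoplus_{i}\Hom(\cE_{i},\cM)$. The functor $\Gamma$ is left exact, and by ampleness it takes each finite exact sequence to one which is exact in large degrees. Below, $\cF$ and $\cF'$ denote finite sums of $\cE_{i}$'s. Since $\Gamma\cE_{i}=P_{i}$, the free modules are the modules $\Gamma\cF$, and $\Gamma$ gives bijections
\begin{equation} \label{eqn.yoneda}
\Hom(\cF,\cM) \cong \Hom(\Gamma\cF,\Gamma\cM).
\end{equation}

An epimorphism $\cF \rightarrow \cM$ makes $\Gamma\cM$ a quotient of $\Gamma\cF$ in large degrees. So by (\ref{eqn.fg}), every tail of every $\Gamma\cM$ is finitely generated. A map from a free module to $\Gamma\cM$ has the form $\Gamma f$. Its kernel $\Gamma(\ker f)$ vanishes in low degrees, so it equals one of its own tails and is finitely generated. Thus all tails of $\Gamma\cM$ are coherent. In particular $H$ is coherent, and $G\cM=\pi((\Gamma\cM)_{\geq 0})$ defines a $k$-linear functor $G:\sfC \rightarrow \cohproj H$.

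A coherent module $X$ is the cokernel of $\Gamma f$ for some $f:\cF' \rightarrow \cF$, and then $\pi X \cong G(\operatorname{coker}f)$. So $G$ is essentially surjective.

To see that $G$ is fully faithful we use (\ref{eqn.hom}). Given $\cM$ and $n$, choose an exact sequence $\cF' \xrightarrow{d} \cF \xrightarrow{p} \cM \rightarrow 0$ involving only $\cE_{i}$'s with $i \geq n$. If $h:\cM \rightarrow \cN$ is such that $\Gamma h$ vanishes in degrees $\geq n$, then $hp=0$, so $h=0$. Now let $\phi:(\Gamma\cM)_{\geq n} \rightarrow \Gamma\cN$ be any map. By (\ref{eqn.yoneda}), $\phi \circ \Gamma p=\Gamma g$ for some $g:\cF \rightarrow \cN$, and $gd=0$. Hence $g=hp$ for some $h$. The maps $\Gamma h$ and $\phi$ agree on the image of $\Gamma p$, which contains a tail of $\Gamma\cM$.
\end{proof}

\section{Noncommutative symmetric algebras} \label{section.ncsym}
Let $B$ and $C$ be division rings. Put $S_{i}=B$ for even $i$ and $S_{i}=C$ for odd $i$. Tensor products are taken over the appropriate $S_{i}$, and $\ldim$ and $\rdim$ denote left and right dimension.

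\subsection{Bimodules}
A $B$-$C$-bimodule $N$ has duals $N^{*}=\Hom_{C}(N,C)$ and ${}^{*}N=\Hom_{B}(N,B)$. They are $C$-$B$-bimodules, with $(cfb)(x)=cf(bx)$ and $(cgb)(x)=g(xc)b$ respectively.

A {\it copairing} of $N$ with a $C$-$B$-bimodule $N'$ is an element $q \in N \otimes N'$ such that $bq=qb$ for all $b \in B$, and which can be written as a finite sum
\begin{equation} \label{eqn.q}
q=\sum_{s}x_{s} \otimes y_{s}, \quad \text{with $(x_{s})$ a right basis of $N$ and $(y_{s})$ a left basis of $N'$.}
\end{equation}
If $\rdim N<\infty$, the identity of $N$ gives a {\it canonical copairing} $\sum x_{s} \otimes x_{s}^{*}$ in $N \otimes N^{*} \cong \End_{C}(N)$, where $(x_{s}^{*})$ is the dual basis. Likewise, if $\ldim N'<\infty$, there is a canonical copairing in ${}^{*}N' \otimes N'$.

For a $B$-$C$-bimodule $M$, define $S_{i}$-$S_{i+1}$-bimodules by
$$
M_{0}=M, \qquad M_{i+1}=M_{i}^{*} \quad (i \geq 0), \qquad M_{i}={}^{*}M_{i+1} \quad (i<0).
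$$
One calls $M$ {\it admissible} if all $M_{i}$ are finite-dimensional on both sides. We then have canonical copairings $q_{i} \in M_{i} \otimes M_{i+1}$, and we put
$$
m_{i}=\rdim M_{i}=\ldim M_{i+1}.
$$
An admissible $M$ is {\it 2-periodic} if $\ldim M_{i}=\rdim M_{i+1}$ for all $i$, that is, if $m_{i}=m_{i+2}$ for all $i$. The {\it type} of $M$ is the unordered pair $(\ldim M,\rdim M)$. So a nonzero 2-periodic $M$ avoids the types $(1,1)$, $(1,2)$ and $(1,3)$ exactly when $m_{0}m_{1} \geq 4$.

\begin{lemma} \label{lemma.duals}
Suppose given $S_{i}$-$S_{i+1}$-bimodules $N_{i}$ and copairings $p_{i} \in N_{i} \otimes N_{i+1}$ for all $i \in \ZZ$. Then $N_{i}^{*} \cong N_{i+1}$ and ${}^{*}N_{i+1} \cong N_{i}$, and every $N_{i}$ is admissible. For $M=N_{0}$, there are bimodule isomorphisms $M_{i} \cong N_{i}$ which take each $q_{i}$ to $p_{i}$.
\end{lemma}

\begin{proof}
Write $p_{i}$ as in (\ref{eqn.q}). The map $N_{i}^{*} \rightarrow N_{i+1}$, $f \mapsto (f \otimes 1)p_{i}$, is left linear and sends $x_{s}^{*}$ to $y_{s}$. So it is bijective and takes the canonical copairing to $p_{i}$. It is right linear because $(fb \otimes 1)p_{i}=(f \otimes 1)(bp_{i})=(f \otimes 1)(p_{i}b)$. By symmetry, $g \mapsto (1 \otimes g)p_{i}$ is an isomorphism ${}^{*}N_{i+1} \rightarrow N_{i}$ taking the canonical copairing to $p_{i}$. Each $N_{i}$ has a finite basis on each side, so all are admissible. For the last claim, work outward from $M_{0}=N_{0}$, using the first map for $i \geq 0$ and the second for $i<0$.
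\end{proof}

\subsection{The definition of $\Snc(M)$}
Let $M$ be admissible. The algebra $A=\Snc(M)$ is the tensor $\ZZ$-algebra of the $M_{i}$ modulo the ideal generated by the $q_{i}$. Thus $A_{ii}=S_{i}$, and for $j>i$,
$$
A_{ij}=(M_{i} \otimes \cdots \otimes M_{j-1}) \Big/ \sum_{t=i}^{j-2} M_{i} \otimes \cdots \otimes S_{t}q_{t} \otimes \cdots \otimes M_{j-1}.
$$
It is standard. When it is coherent, we put $\Pnc(M)=\cohproj A$.

Write $q_{i}=\sum x_{s} \otimes y_{s}$ as in (\ref{eqn.q}), in any way. Left multiplication by the $y_{s}$ and the $x_{s}$ defines a sequence
\begin{equation} \label{eqn.first}
A_{i+2,j} \xrightarrow{(y_{s})} A_{i+1,j}^{m_{i}} \xrightarrow{(x_{s})} A_{ij} \rightarrow 0 \qquad (j \geq i+1).
\end{equation}
This sequence is exact. Indeed, the relations with $t>i$ define $M_{i} \otimes A_{i+1,j} \cong A_{i+1,j}^{m_{i}}$, and the first map imposes the relation with $t=i$. Imposing the rightmost relation last instead, we obtain the exact sequence
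\begin{equation} \label{eqn.last}
A_{ij} \xrightarrow{a \mapsto aq_{j}} A_{i,j+1} \otimes M_{j+1} \rightarrow A_{i,j+2} \rightarrow 0 \qquad (j \geq i-1).
\end{equation}

\subsection{Euler sequences and coherence} \label{section.euler}
For an $A$-module $X$ and $j \in \ZZ$, write $q_{j}=\sum x_{s} \otimes y_{s}$ as in (\ref{eqn.q}) and consider
$$
K_{j}(X): \qquad 0 \rightarrow X_{j} \xrightarrow{\alpha} X_{j+1} \otimes M_{j+1} \xrightarrow{\beta} X_{j+2} \rightarrow 0,
$$
where $\alpha(v)=vq_{j}=\sum vx_{s} \otimes y_{s}$ and $\beta$ is multiplication. Since $q_{j}$ commutes with $S_{j}=S_{j+2}$ and vanishes in $A$, this is a complex of right $S_{j}$-vector spaces. The functor $K_{j}$ is exact. Since the $x_{s}$ and the $y_{s}$ are bases, $\ker\alpha$ consists of the $v$ with $vM_{j}=0$.

\begin{lemma} \label{lemma.extend}
If $K_{j}(Y)$ is left exact, then for any module $X$, every homomorphism $f:X_{\geq j+1} \rightarrow Y$ extends uniquely to $X_{\geq j}$.
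\end{lemma}

\begin{proof}
The $x_{s}$ generate $(P_{j})_{\geq j+1}$. So an extension amounts to an $S_{j}$-linear map $g:X_{j} \rightarrow Y_{j}$ with $g(v)x_{s}=f(vx_{s})$ for all $v$ and $s$, or equivalently with $\alpha g=(f \otimes 1)\alpha$. Now $\beta(f \otimes 1)\alpha=f\beta\alpha=0$, and $\alpha$ maps $Y_{j}$ isomorphically onto $\ker\beta$. Hence there is exactly one such $g$.
\end{proof}

\begin{lemma} \label{lemma.split}
Suppose that $X=X_{\geq n}$ has no nonzero right-bounded direct summand. If $K_{j}(X)$ is right exact for all $j \geq n$, then it is exact for all $j \geq n$.
\end{lemma}

\begin{proof}
Otherwise, take the least $j \geq n$ for which $U=\ker\alpha \subset X_{j}$ is nonzero. Since $UM_{j}=0$, a linear projection of $X_{j}$ onto $U$, extended by zero in higher degrees, is an idempotent endomorphism of $X_{\geq j}$. By Lemma \ref{lemma.extend}, applied in degrees $j-1,\ldots,n$, restriction $\End X \rightarrow \End X_{\geq j}$ is a ring isomorphism. So this idempotent extends to an idempotent of $X$, whose image is a nonzero summand vanishing in degrees $>j$. This is a contradiction.
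\end{proof}

\begin{theorem} \label{theorem.exact}
Let $M$ be 2-periodic with $m_{0}m_{1} \geq 4$, and let $A=\Snc(M)$.
\begin{enumerate}
\item $K_{j}(P_{i})$ is exact for $j \geq i-1$, and left exact for all $j$.
\item If $X$ is a finitely presented module, then $K_{j}(X)$ is exact for $j \gg 0$.
\item $A$ is coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $j<i-1$, the first two terms of $K_{j}(P_{i})$ vanish. For $j \geq i-1$, the complex is right exact by (\ref{eqn.last}). Thus the numbers $d_{j}=\rdim A_{ij}$ satisfy $d_{j}+d_{j+2} \geq m_{j+1}d_{j+1}$. Putting $u_{j}=\sqrt{m_{j}}\,d_{j}$, we get
$$
u_{j}+u_{j+2} \geq \sqrt{m_{0}m_{1}}\,u_{j+1} \geq 2u_{j+1} \qquad (j \geq i-1).
$$
As $0=u_{i-1}<u_{i}$, this convex sequence is increasing, so $P_{i}$ is not right-bounded. It is also indecomposable, because $\End P_{i}=S_{i}$. Now apply Lemma \ref{lemma.split} with $n=i-1$.

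(2) Let $0 \rightarrow Z \rightarrow F' \rightarrow F \rightarrow X \rightarrow 0$ be exact, with $F'$ and $F$ free. By (1), there is an $n$ such that $K_{j}(F')$ and $K_{j}(F)$ are exact for $j \geq n$. For these $j$, the snake lemma gives an exact sequence
\begin{equation} \label{eqn.snake}
Z_{j+1} \otimes M_{j+1} \xrightarrow{\beta} Z_{j+2} \rightarrow X_{j} \xrightarrow{\alpha} X_{j+1} \otimes M_{j+1} \xrightarrow{\beta} X_{j+2} \rightarrow 0.
\end{equation}
So for every summand $Y$ of $X_{\geq n}$, the complexes $K_{j}(Y)$ with $j \geq n$ are right exact. In particular, $Y_{n}=Y_{n+1}=0$ implies $Y=0$. Among the decompositions $X_{\geq n}=T \oplus Y$ with $T$ right-bounded, choose one which minimizes $\dim Y_{n}+\dim Y_{n+1}$. Then $Y$ has no nonzero right-bounded summand, so $K_{j}(Y)$ is exact for $j \geq n$ by Lemma \ref{lemma.split}. Finally, $K_{j}(X)=K_{j}(Y)$ for $j \gg 0$.

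(3) Let $Z$ and $X$ be the kernel and cokernel of any map between free modules. By (2) and (\ref{eqn.snake}), $Z_{j+1}M_{j+1}=Z_{j+2}$ for $j \gg 0$. So $Z$ is finitely generated, by (\ref{eqn.fg}).
\end{proof}

\begin{corollary} \label{cor.euler}
Under the same hypotheses, write $q_{i}$ as in (\ref{eqn.q}). Then the complex
$$
0 \rightarrow P_{i+2} \xrightarrow{(y_{s})} P_{i+1}^{m_{i}} \xrightarrow{(x_{s})} P_{i} \rightarrow 0
$$
is exact in every degree $j \geq i+1$.
\end{corollary}

\begin{proof}
Let $W_{j}$ be the degree $j$ part of the complex. Both $W_{i+1}$ and $W_{i+2}$ are exact by (\ref{eqn.first}), since $A_{i+2,i+1}=0$ and the $y_{s}$ are nonzero. For $j \geq i+1$, Theorem \ref{theorem.exact}(1) gives a short exact sequence of complexes
$$
0 \rightarrow W_{j} \rightarrow W_{j+1} \otimes M_{j+1} \rightarrow W_{j+2} \rightarrow 0,
$$
so $W_{j+2}$ is exact whenever $W_{j}$ and $W_{j+1}$ are.
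\end{proof}

\section{Statement of the main theorem} \label{section.statement}
Let $\sfC$, $\uL$, $\cE_{i}$ and $H$ be as in Section \ref{section.ample}. Following \cite{nyman}, we call $\uL$ a {\it helix} if the conditions below hold for every $i$.
\begin{enumerate}
\item[(H1)] $D_{i}=\End\cL_{i}$ is a division ring.
\item[(H2)] $\Hom(\cL_{i},\cL_{i-1})$ and $\Ext^{1}(\cL_{i},\cL_{i-1})$ vanish.
\item[(H3)] The $D_{i+1}$-$D_{i}$-bimodule $\Hom(\cL_{i},\cL_{i+1})$ has finite left dimension $l_{i}$ and finite right dimension $r_{i}$.
\item[(H4)] There is an exact {\it Euler sequence} $0 \rightarrow \cL_{i} \xrightarrow{\eta} \cL_{i+1}^{l_{i}} \rightarrow \cL_{i+2} \rightarrow 0$ in which the components of $\eta$ form a left basis of $\Hom(\cL_{i},\cL_{i+1})$.
\item[(H5)] The homomorphism $\Phi:D_{i} \rightarrow D_{i+2}$ defined below is bijective.
\item[(H6)] $\Ext^{1}(\cL_{i},\cL_{j})=0$ whenever $j \geq i$.
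\item[(H7)] $l_{i}=r_{i-1}$.
\item[(H8)] $\Hom(\cL_{i},\cM)$ is finite-dimensional over $D_{i}$ for every object $\cM$.
\item[(H9)] $\uL$ is ample.
\end{enumerate}
The map $\eta$ is the canonical map $\cL_{i} \rightarrow {}^{*}\Hom(\cL_{i},\cL_{i+1}) \otimes \cL_{i+1}$, written in a basis. For $a \in D_{i}$ there is a unique matrix $f_{a}$ over $D_{i+1}$ with $f_{a}\eta=\eta a$, and $\Phi(a)$ is the endomorphism which $f_{a}$ induces on the cokernel $\cL_{i+2}$. By uniqueness, $\Phi$ is a homomorphism of $k$-algebras.

\begin{theorem} \label{theorem.main}
With this notation, the following hold.
\begin{enumerate}
\item Under {\rm (H1)--(H5)}, every $H_{i,i+1}$ is admissible, and there is a $k$-linear homomorphism of $\ZZ$-algebras $\psi:\Snc(H_{01}) \rightarrow H$ which is bijective in degrees zero and one.
\item Under {\rm (H1)--(H6)}, $\psi$ is an isomorphism.
\item Under {\rm (H1)--(H7)}, moreover, every $H_{i,i+1}$ is nonzero, 2-periodic, and of type other than $(1,1)$, $(1,2)$, $(1,3)$.
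\item If $\uL$ is a helix, then $\Snc(H_{01})$ is coherent and $\sfC \equiv \Pnc(H_{01})$.
\item Let $M$ be a nonzero 2-periodic bimodule of type other than $(1,1)$, $(1,2)$, $(1,3)$. Then $\Snc(M)$ is coherent, and every category equivalent to $\Pnc(M)$ has a helix.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4.2]{nyman}, strengthened in two places. There, part (2) asserts only surjectivity, with injectivity obtained under (H7), and coherence is a hypothesis in part (5). The assumption $M \neq 0$ is tacit in \cite{nyman}; it is needed because $\Pnc(0)$ is the zero category.

We record one identity, to be used in both directions of the proof. Assume (H1), (H3) and (H4). Write the Euler sequence ending in $\cE_{i}$ as
\begin{equation} \label{eqn.euler}
0 \rightarrow \cE_{i+2} \xrightarrow{(y_{s})} \cE_{i+1}^{l_{-i-2}} \xrightarrow{(x_{s})} \cE_{i} \rightarrow 0,
\end{equation}
and put $p_{i}=\sum x_{s} \otimes y_{s} \in H_{i,i+1} \otimes H_{i+1,i+2}$. For $a \in H_{i+2,i+2}$ with $f_{a}=(a_{st})$, the definitions say that $y_{s}a=\sum_{t}a_{st}y_{t}$ and $\Phi(a)x_{t}=\sum_{s}x_{s}a_{st}$. Therefore
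\begin{equation} \label{eqn.phi}
\Phi(a)p_{i}=\sum_{s,t}x_{s}a_{st} \otimes y_{t}=p_{i}a.
\end{equation}

\section{Sufficiency of the helical criterion} \label{section.sufficiency}
This section makes no use of Section \ref{section.euler}.

\begin{proof}[Proof of Theorem \ref{theorem.main}(1)]
Use the isomorphisms $\Phi$ to identify $H_{ii}$ with $B=H_{00}$ for even $i$, and with $C=H_{11}$ for odd $i$. In (\ref{eqn.euler}), the $y_{s}$ form a left basis of $H_{i+1,i+2}$. Applying $\Hom(\cE_{i+1},-)$ and using (H2), we see that the $x_{s}$ form a right basis of $H_{i,i+1}$. Together with (\ref{eqn.phi}), this says that $p_{i}$ is a copairing. By Lemma \ref{lemma.duals}, each $H_{i,i+1}$ is admissible, and for $M=H_{01}$ we may identify $M_{i}$ with $H_{i,i+1}$ so that $q_{i}=p_{i}$. Since $\sum x_{s}y_{s}=0$ in $H$, these identifications extend to a homomorphism $\psi$ from $A=\Snc(M)$ to $H$.
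\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.main}(2)]
If $j<i$, the Euler sequences embed $\cE_{i}$ in a finite sum of copies of $\cE_{j+1}$, so $H_{ij}=0$ by (H2). Thus $\psi:A_{ij} \rightarrow H_{ij}$ is bijective for $j \leq i$. If $j \geq i+1$, then $\Ext^{1}(\cE_{j},\cE_{i+2})=0$ by (H2) and (H6). Applying $\Hom(\cE_{j},-)$ to (\ref{eqn.euler}) therefore gives an exact sequence
\begin{equation} \label{eqn.h}
0 \rightarrow H_{i+2,j} \xrightarrow{(y_{s})} H_{i+1,j}^{m_{i}} \xrightarrow{(x_{s})} H_{ij} \rightarrow 0.
\end{equation}
Now $\psi$ maps (\ref{eqn.first}) to (\ref{eqn.h}). By induction on $j-i$ it is bijective on the first two terms, and hence on the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.main}(3)]
We have $l_{-i-2}=m_{i}$ and $r_{-i-3}=m_{i+2}$. So (H7) says that $m_{i}=m_{i+2}$ for all $i$, and each $H_{i,i+1}$ is 2-periodic of type $(m_{0},m_{1})$. The number $c=m_{0}m_{1}$ is positive, since $\cE_{i+2} \neq 0$ in (\ref{eqn.euler}). Put $h_{t}=\rdim H_{-t,0}$. Then $h_{-1}=0$ and $h_{0}=1$, and (\ref{eqn.h}) gives $h_{t+1}=m_{t+1}h_{t}-h_{t-1}$ for $t \geq 0$. Hence
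$$
h_{2}=c-1, \qquad h_{4}=c^{2}-3c+1, \qquad h_{6}=c^{3}-5c^{2}+6c-1.
$$
If $c=1$ or $c=2$ then $h_{4}=-1$, and if $c=3$ then $h_{6}=-1$. So $c \geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.main}(4)]
By part (2), $H \cong \Snc(H_{01})$ is standard. By (H8) and (H9), Theorem \ref{theorem.serre} applies.
\end{proof}

\section{Necessity of the helical criterion} \label{section.necessity}
Let $M$ be 2-periodic with $m_{0}m_{1} \geq 4$. The algebra $A=\Snc(M)$ is coherent by Theorem \ref{theorem.exact}(3). Put $\cA_{i}=\pi P_{i}$ in $\Pnc(M)$.

\begin{lemma} \label{lemma.sections}
The natural map $Y_{i}=\Hom(P_{i},Y) \rightarrow \Hom(\cA_{i},\pi Y)$ is bijective for all $i$ if $Y$ is free, and for $i \gg 0$ if $Y$ is coherent.
\end{lemma}

\begin{proof}
In both cases $K_{j}(Y)$ is left exact for all $j \geq i$, by Theorem \ref{theorem.exact}. By Lemma \ref{lemma.extend}, every map $(P_{i})_{\geq n} \rightarrow Y$ extends uniquely to $P_{i}$. Now use (\ref{eqn.hom}).
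\end{proof}

Equivalences preserve (H1)--(H9), so the next result proves Theorem \ref{theorem.main}(5).

\begin{theorem} \label{theorem.helix}
The objects $\cL_{i}=\cA_{-i}$ form a helix in $\Pnc(M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma.sections}, $\pi$ identifies $A$ with $H$. This gives (H1), (H3) and the first half of (H2), while (H7) is the 2-periodicity of $M$. Applying $\pi$ to the complex in Corollary \ref{cor.euler} gives exact sequences
\begin{equation} \label{eqn.eulera}
0 \rightarrow \cA_{j+2} \xrightarrow{(y_{s})} \cA_{j+1}^{m_{j}} \xrightarrow{(x_{s})} \cA_{j} \rightarrow 0.
\end{equation}
So (H4) holds, with $p_{j}=q_{j}$. By (\ref{eqn.phi}), $\Phi(a)q_{j}=q_{j}a=aq_{j}$. Since $q_{j} \neq 0$ in $M_{j} \otimes M_{j+1}$, the map $\Phi$ is the identity of $S_{j}$, and (H5) holds.

For (H8), let $Y$ be coherent and consider the module $X=\bigoplus_{j}\Hom(\cA_{j},\pi Y)$. By Lemma \ref{lemma.sections}, $X_{j}$ is finite-dimensional for $j \gg 0$. Each map $\alpha:X_{j} \rightarrow X_{j+1} \otimes M_{j+1}$ is injective, because $(x_{s})$ is an epimorphism in (\ref{eqn.eulera}). By descending induction, every $X_{j}$ is finite-dimensional.

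For (H9), let $f:\pi X \rightarrow \pi Y$ be an epimorphism. After replacing $X$ by a tail, we have $f=\pi g$ for a map $g:X \rightarrow Y$ with right-bounded cokernel. For $i \gg 0$, Lemma \ref{lemma.sections} identifies $\Hom(\cA_{i},f)$ with the surjection $g:X_{i} \rightarrow Y_{i}$. Moreover, for any coherent $X$ and any $n$, the tail $X_{\geq n}$ is finitely generated. Hence $\pi X \cong \pi(X_{\geq n})$ is a quotient of a finite sum of $\cA_{i}$'s with $i \geq n$.

It remains to prove (H6) and the second half of (H2). Together they say that $\Ext^{1}(\cA_{j},\cA_{i})=0$ for $j \geq i-1$. Applying $\Hom(-,\cA_{i})$ to (\ref{eqn.eulera}) gives an exact sequence
$$
A_{i,j+1}^{m_{j}} \rightarrow A_{i,j+2} \rightarrow \Ext^{1}(\cA_{j},\cA_{i}) \rightarrow \Ext^{1}(\cA_{j+1},\cA_{i})^{m_{j}}.
$$
For $j \geq i-1$ the first map, $(a_{s}) \mapsto \sum a_{s}y_{s}$, is surjective by (\ref{eqn.last}), so the last map is injective. Thus a nonsplit extension
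$$
0 \rightarrow \cA_{i} \rightarrow \cM \rightarrow \cA_{j} \rightarrow 0
$$
would remain nonsplit after pullback along some map $\cA_{j+1} \rightarrow \cA_{j}$. By iteration, for every $t>j$, it would remain nonsplit after pullback along some map $\cA_{t} \rightarrow \cA_{j}$. But for $t \gg 0$ all such maps lift to $\cM$, by (H9), so all these pullbacks split.
\end{proof}

\section{Applications} \label{section.applications}
The first consequence is the finite over $k$ case, \cite[Theorem 1.2]{nyman}.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item $\sfC$ has a sequence satisfying {\rm (H1), (H2), (H4), (H6), (H8)} and {\rm (H9)}, with $\dim_{k}D_{i}=\dim_{k}D_{i+2}<\infty$ for all $i$.
\item $\sfC \equiv \Pnc(M)$ for a nonzero bimodule $M$ of type other than $(1,1)$, $(1,2)$, $(1,3)$, where $M$ and the two division rings are finite-dimensional over $k$.
\end{enumerate}
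\end{corollary}

\begin{proof}
If $M$, $B$ and $C$ are finite-dimensional over $k$, then taking duals preserves $k$-dimension. So $m_{i}\dim_{k}S_{i+1}=\dim_{k}M$ for all $i$, and $M$ is 2-periodic. Hence (2) implies (1), by Theorem \ref{theorem.helix}. Assume (1). Then (H3) follows from (H8), and (H5) holds because $\Phi$ is an injection between spaces of equal finite dimension. The proof of Theorem \ref{theorem.main}(1) identifies the $H_{i,i+1}$ with the duals of the 2-periodic bimodule $H_{01}$, which gives (H7). Now apply Theorem \ref{theorem.main}(3) and (4).
\end{proof}

Next, let $V$ be a $k$-vector space of dimension $n \geq 2$, let $b \in V \otimes V$ have rank $n$, and let $R=T(V)/(b)$. Piontkovski \cite{piont} showed that $R$ is graded coherent and defined $\mathbb{P}^{1}_{n}=\cohproj R$. We recover this fact together with \cite[Corollary 1.3]{nyman}.

\begin{corollary}
The algebra $R$ is graded coherent, and $\mathbb{P}^{1}_{n} \equiv \Pnc(V)$.
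\end{corollary}

\begin{proof}
The tensor $b$ is a copairing of $V$ with itself. By Lemma \ref{lemma.duals}, the $\ZZ$-algebra whose $(i,j)$ component is $R_{j-i}$ is isomorphic to $\Snc(V)$. It has the same graded modules as $R$, with $P_{i}$ corresponding to $R(-i)$, and it is coherent by Theorem \ref{theorem.exact}(3).
\end{proof}

\end{document}
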